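# The optimal input of the binomial channel has $\Theta(n^{2/3})$ mass points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the capacity-achieving input of the binomial channel with $n$ trials has $\Theta(n^{2/3})$ mass points, as predicted by Mattingly, Transtrum, Abbott and Machta. The best previous bounds were $\Omega(\sqrt{n\log\log n})$ and $n/2+O(1)$. The proof starts from the relaxation to signed inputs that Lutz used for the trapdoor channel.

## 1. Introduction

The binomial channel has input $\theta\in[0,1]$ and output $Y\sim\mathrm{Bin}(n,\theta)$. Its capacity $\mathcal C_n$ is the minimax redundancy of Bernoulli sequences of length $n$. Its optimal input, the least favourable prior for that problem, is discrete. Let $K_n$ be its number of mass points.

Numerical work [2] and a heuristic argument [3] predict that the number of mass points grows as the $4/3$ power of the Fisher length of the input interval. For this channel the prediction is $K_n\asymp n^{2/3}$.

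**Previous results.** The best known bounds are
$$c\sqrt{n\log\log n}\le K_n\le n/2+O(1).$$
The lower bound is due to Baniasadi, Favano, Barletta and Dytso [4]. The upper bound is due to Zieder, Favano, Barletta and Dytso; see [5].

For the amplitude-constrained *Gaussian* channel the prediction was proved very recently. Firdaus, Barletta and Dytso [6] obtained the lower bound. Li [7] and Fan, Zou, Gao and Wang [8] obtained exact asymptotics. The proofs in [7, 8] compare the optimizer with its translates or its reflections about arbitrary points. The binomial channel lacks these symmetries.

**New result.** We settle the binomial case, and also allow a peak constraint.

**Theorem 1.** *There are absolute constants $c,C,A_0>0$ with the following property. Let $A\ge A_0$, and suppose $A=n$ or $A\le n/2$. Then every capacity-achieving input of the channel $\mathrm{Bin}(n,\theta)$, $0\le\theta\le A/n$, has between $cA^{2/3}$ and $CA^{2/3}$ mass points. In particular, $K_n\asymp n^{2/3}$.*

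**Corollary 2.** *(a) $\mathcal C_n=\frac34\log K_n+O(1)$, which is the scaling law of [3].*

*(b) The optimal input of the channel $\mathrm{Poisson}(\lambda)$, $0\le\lambda\le A$, has $\Theta(A^{2/3})$ mass points.*

For the Poisson channel, the bounds in [9] are $\Omega(\sqrt A)$ and $O(A)$. The recent preprint [10] also studies that channel. I have not been able to compare its results with (b), and claim no priority for (b).

**Method.** Lutz [1] drops the requirement that input probabilities be nonnegative. The optimality conditions then become equalities, which he solves by inverting the channel. We solve the same relaxed problem for the binomial channel, up to an explicit defect at the endpoints. We then study the signed difference between the true and the relaxed optimizer.

Our relaxed output is a binomial version of the digamma distribution of Cheraghchi and Ribeiro [11]. The lower bound follows the same plan as the Gaussian proofs [6, 8]: weighted flatness of the output, then a Fejér test. The upper bound counts sign changes, a tool brought to this subject in [12] and used in [7, 8]. The new step is to compare the optimizer with explicit inputs of varying spacing, and to average the count over their phase.

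Throughout, $A$ is large, logarithms are natural, and $c,C$ are positive absolute constants that may change. Notation introduced inside a proof is local to it.

## 2. The relaxed problem

Put
$$L=\pi\sqrt n,\qquad \theta(x)=\sin^2\frac{x}{2\sqrt n},\qquad d(x)=\min(x,L-x).$$
The input interval is $0\le x\le H$, where $H\asymp\sqrt A$ and either $H=L$ or $H\le L/2$. The function $\sigma=\sqrt{n\theta(1-\theta)}$ satisfies $\sigma\asymp d$, $(n\theta)'=\sigma$ and $|\sigma'|\le\frac12$.

Let $b_k(x)=\binom nk\theta^k(1-\theta)^{n-k}$, and define $y_k\in[0,L]$ by $\theta(y_k)=k/n$. Write
$$(T\nu)_k=\int b_k\,d\nu,\qquad T^*s=\sum_k s_kb_k,\qquad J_k=\int_0^Lb_k\,dx=\frac{\sqrt n\,\Gamma(k+\frac12)\Gamma(n-k+\frac12)}{k!\,(n-k)!}.$$

By Stirling's formula, $J_k\asymp b_k(y_k)\asymp(1+d(y_k))^{-1}$. A unit interval at $x$ contains $O(1+d(x))$ points $y_k$. We have $b_k(x)=b_k(y_k)e^{-nD(k/n\|\theta)}$, so the Bhattacharyya and $\chi^2$ bounds on relative entropy give
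$$b_k(x)\le CJ_ke^{-(x-y_k)^2/4},\qquad b_k(x)\ge cJ_ke^{-C(x-y_k)^4}\ \text{ if } d(x)\ge1.\tag{1}$$

For complex arguments, define $\tilde x\in[0,L]$ by $\cos(\tilde x/\sqrt n)=\cos(x/\sqrt n)/\cosh(y/\sqrt n)$. Then $|\tilde x-x|\le|y|$ and
$$|b_k(x+iy)|=\cosh^n(y/\sqrt n)\,b_k(\tilde x)\le e^{y^2/2}b_k(\tilde x).\tag{2}$$

The binomial theorem gives
$$\sum_k\frac{b_k(z)b_k(z')}{J_k}=V(z-z')+V(z+z'),\qquad V(z)=\gamma_n\cos^{2n}\frac z{2\sqrt n}.\tag{3}$$
Here $\gamma_n=4^n/\big(2\pi\sqrt n\binom{2n}n\big)\asymp1$, and $V$ is a probability density on $[-L,L]$.

Let $\psi$ be the digamma function, with $s\psi(s)=-1$ at $s=0$. Define
$$r(s)=\frac{\sqrt{2\pi e}\;e^{s\psi(s)-s}}{\Gamma(s+\frac12)},\qquad q_k=J_k\,r(k)\,r(n-k),\qquad \Pi(z,z')=\sum_k\frac{b_k(z)b_k(z')}{q_k}.$$
Since $r(s)\to1$ as $s\to\infty$, we have $q_k\asymp J_k$. By (1), $\Pi(x,x')\le Ce^{-(x-x')^2/8}$ on $[0,L]^2$. Let $U=\{x+iy:\ d(x)\ge C,\ |y|\le c\,d(x)\}$.

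**Lemma 3 (relaxed optimizer).**

(a) *We have $\sum_kb_k\log(b_k/q_k)=c_n-R$, where $c_n$ is independent of $x$ and*
$$R=R_0(\theta)+R_0(1-\theta),\qquad R_0(\theta)=-\theta\int_\theta^1(1-t)^nt^{-2}\,dt.$$
*In particular, $-2e^{-cd^2}\le R\le0$.*

(b) *We have $q=T(w\,dx)$ for a real function $w$ with $\int_I|w|\le C$ on unit intervals $I$. On $U$, $w$ is holomorphic and $w=1+O(d^{-2})$.*

(c) *If $d(x)\ge C$ and $z,z'$ are within $c\,d(x)$ of $x$, then $\Pi(z,z')=V(z-z')\,(1+O(d(x)^{-2}))$.*

*Proof.* (a) The second difference of $k\psi(k)$ is $1/(k+1)$. Comparing second derivatives and the values at $\theta=0,1$ gives
$$\mathbb E[Y\psi(Y)]=n\theta(\psi(n)+\log\theta)+R_0(\theta).$$
Up to a constant, $\log(b_k/q_k)$ equals $k\log\theta-k\psi(k)$ plus the same expression in $n-k$ and $1-\theta$. This proves (a).

(b) The integral formula for $\psi$ gives $\log r(s)=-\int_0^\infty e^{-su}h(u)\,du$, where
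$$h(u)=\frac1u\left[\Big(\frac u{1-e^{-u}}\Big)'-\frac1{1+e^{-u/2}}\right]$$
is bounded and integrable. Taking convolution exponentials, we get $r(s)^{\pm1}=\int e^{-su}\,dm_\pm(u)$. Each $m_\pm$ is $\delta_0$ plus a bounded integrable density. Set
$$w=\iint e^{(u+u')/2}\big(\theta e^u+(1-\theta)e^{u'}\big)^{-n-1}\,dm_+(u)\,dm_+(u').$$

By the beta integral, the integrand has integral $J_ke^{-ku-(n-k)u'}$ against $b_k\,dx$. Hence $T(w\,dx)=q$ and $\int b_k|w|\,dx\le CJ_k$. By (1), this bounds $\int_I|w|$.

On $U$, both $\vartheta=\operatorname{Re}\theta$ and $1-\vartheta$ exceed $cd^2/n$. Also $|\theta e^u+(1-\theta)e^{u'}|\ge e^{\vartheta u+(1-\vartheta)u'}$. The integrand therefore has modulus at most $e^{-cd^2(u+u')}$, which gives $w=1+O(d^{-2})$.

(c) Put $\alpha=z/(2\sqrt n)$, $\alpha'=z'/(2\sqrt n)$ and $t=\sin\alpha\sin\alpha'/\cos(\alpha-\alpha')$. With $p=e^{-u/2}$ and $p'=e^{-u'/2}$, the computation behind (3) gives
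$$\frac{\Pi(z,z')}{V(z-z')}=\iint\Big[(tp+(1-t)p')^{2n}+(tp-(1-t)p')^{2n}\Big]\,dm_-(u)\,dm_-(u').$$
Here $\beta=\min(\operatorname{Re}t,1-\operatorname{Re}t)\asymp d^2/n$ and $|\operatorname{Im}t|\le\beta/4$. Thus
$$|tp+(1-t)p'|\le1-\tfrac\beta2(2-p-p').$$
By convexity in $(p,p')\in[0,1]^2$, also $|tp-(1-t)p'|\le1-\beta/2$. The double integral is therefore $1+O(1/(n\beta))$. ∎

Let $P^*$ be an optimal input, in the coordinate $x$, and let $\mathcal C$ be the capacity. Put
$$\mu=e^{\mathcal C-c_n}P^*,\qquad \nu=\mu-w\,dx,\qquad g_k=\log\frac{(T\mu)_k}{q_k},\qquad G=T^*g+R.$$
By Lemma 3(a), $G(x)=\mathcal C-D(b(x)\|TP^*)$. The Kuhn–Tucker conditions for capacity say that $G\ge0$ on $[0,H]$ and $G=0$ on $\operatorname{supp}\mu$. Hence
$$G\,d\nu=-Gw\,dx,\qquad (T\nu)_k=q_k(e^{g_k}-1).\tag{4}$$
Let $X$ be the zero set of $G$ in $[0,H]$. When $H=L$, it is symmetric about $L/2$, because the optimal output is unique.

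**Lemma 4.**

(a) *$|\nu|(I)\le C$ for unit intervals $I$, and $\mu([x-C,x+C])\ge c$ for $x\in[0,H]$.*

(b) *$-C(1+(y_k-H)_+)^4\le g_k\le C$.*

(c) *$|G(x+iy)|\le C(1+(x-H)_+)^4e^{y^2}$ on $U$.*

(d) *$\#(X\cap[0,x])\le C(1+x^2)$.*

*Proof.* Let $I=[x,x+1]$ have $\mu(I)=m>0$, and put $\bar b_k=m^{-1}\int_Ib_k\,d\mu$. Averaging $G=0$ over $\mu|_I$ gives
$$\log m+\sum_k\bar b_k\log(\bar b_k/q_k)\le2.$$
The sum is at least $-C$, by (1) and Gibbs' inequality against $q_ke^{-|y_k-x|}$. Thus $m\le C$, and consequently $g_k\le C$.

For $x\in[0,H]$, Jensen's inequality gives $\int\Pi(x,x')\,d\mu(x')=T^*(e^g)(x)\ge1$. The Gaussian bound on $\Pi$ completes (a). The lower bound in (1) then completes (b).

Part (c) follows from (b), (2) and the bound $|R_0(\theta)|\le|\theta|\,|1-\theta|^{n+1}/\operatorname{Re}\theta$.

For (d), let $\Delta$ be the forward difference. We have
$$\frac{\theta(1-\theta)}n\frac{d^2G}{d\theta^2}=(n-1)\sum_k(\Delta^2g)_k\binom{n-2}k\theta^{k+1}(1-\theta)^{n-1-k}-(1-\theta)^n-\theta^n.\tag{5}$$
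This polynomial equals $-1$ at $0$. Since $|g_k|\le C(1+k)^2$, its modulus is at most $Ce^{Cn|\theta|}$. By Jensen's formula it has $O(1+nt)$ zeros in $|\theta|\le t$. Rolle's theorem finishes the proof. ∎

## 3. The lower bound

Let $m=\lceil10n/A\rceil$ and $\theta_0=1/m$.

**Proposition 5.** *There is an absolute $c_*>0$ such that $P^*(|\theta/\theta_0-1|\le c_*/2)\ge c$, while every subinterval of $\{|\theta/\theta_0-1|\le c_*\}$ of $x$-length $A^{-1/6}$ has probability $O(A^{-2/3})$.*

This implies the lower bound in Theorem 1.

*Proof.* Let $j=\lfloor\varepsilon A^{1/3}\rfloor$, where $\varepsilon$ is a small constant chosen below, and let $N=n+mj$. Write $\eta$ for any quantity that is $O(A^Ce^{-cj})$. Define
$$\chi(\theta)=\Big(\frac\theta{\theta_0}\Big)^j\Big(\frac{1-\theta}{1-\theta_0}\Big)^{(m-1)j}.$$
With $t=\theta/\theta_0$, we have $\chi\le(te^{1-t})^j$. Also $|\partial_t\log\chi|\le Cj$ for $\frac1{10}\le t\le5$. Put
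$$Z(s)=\int\theta^s(1-\theta)^{N-s}dx,\qquad u(s)=\frac{\int\theta^s(1-\theta)^{N-s}d\nu}{Z(s)},\qquad h(s)=\chi(s/N)^{1/2}u(s).$$

For real $s\in[0,N]$, the density $\pi_s=\theta^s(1-\theta)^{N-s}/Z(s)$ obeys the same bounds as $b_k/J_k$ in (1), about its mode $x_s$. So $\int\pi_s\,d|\nu|\le C$. The function $Z$ is a beta integral, and $|\Gamma(a+i\tau)|\ge\Gamma(a)e^{-\tau^2\psi'(a)/2}$. Therefore
$$|h(s+i\tau)|\le C\chi(s/N)^{1/2}e^{C\tau^2/A}\qquad\text{for }\tfrac14\le s/(N\theta_0)\le4.\tag{6}$$

Take a rectangle symmetric about the real axis, with half-height $\tau_0=c_1\sqrt{jA}$, where $c_1$ is small. Place its vertical sides at the half-integers nearest $N\theta_0/3$ and $3N\theta_0$. On those sides $h=\eta$. Let $S$ be the set of integers inside. The norms below are $\ell^2$ norms of $h|_S$, extended by zero.

*Step 1: $h$ varies slowly.* For $\sqrt{j/A}\le\omega\le\pi$, integration around the rectangle and (6) give
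$$\sum_{s\in S}h(s)e^{i\omega s}=\oint\frac{h(z)e^{i\omega z}}{e^{2\pi iz}-1}\,dz=\eta.$$
By Parseval's identity,
$$\|\Delta h\|^2\le(j/A)\|h\|^2+\eta.\tag{7}$$

*Step 2: $h$ is small.* We have $Gw\ge0$ where $|t-1|\le\frac14$, and $\chi\le e^{-cj(1+t)}$ elsewhere. So (4) gives $\int\chi G\,d\nu\le\eta$. The contribution of $R$ is $\eta$, and hence
$$\sum_k\omega_k\,g_k\,u(k+j)\le\eta,\qquad\text{where }\omega_k=\int\chi b_k\,dx.\tag{8}$$

By (1), the terms with $k/(n\theta_0)\notin[\frac12,2]$ contribute $\eta$. For the other $k$, the bounds (1), the Lipschitz bound on $\log\chi$, and $j^2\le A$ give
$$\omega_k\asymp A^{-1/2}\chi(s/N)\qquad\text{whenever }|s-k|\le10j.$$

Let $\varphi_k=(T\nu)_k/J_k$. Expanding $1=(\theta+1-\theta)^{mj}$ shows that $\varphi_k=\mathbb E\,u(k+B)$. Here $B\sim\mathrm{Bin}(mj,\vartheta)$ and $\vartheta\sim\mathrm{Beta}(k+\frac12,n-k+\frac12)$. By (1) and Chernoff's bound, $\mathbb P(B>10j)=\eta$. Thus
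$$|u(k+j)-\varphi_k|\le\sum_{0\le i<10j}|\Delta u(k+i)|+\eta.$$

By (4) and Lemma 4(b), $g_k$ and $\varphi_k$ have the same sign and comparable size. Therefore
$$g_k\,u(k+j)\ge c\,u(k+j)^2-C\,|u(k+j)-\varphi_k|^2.$$
Finally, $\chi(s/N)^{1/2}|\Delta u(s)|\le|\Delta h(s)|+C(j/A)|h(s+1)|$. Substituting these bounds in (8), and then using (7), we obtain
$$\|h\|^2\le Cj^2\|\Delta h\|^2+\frac{Cj^4}{A^2}\|h\|^2+\eta\le\frac{Cj^3}A\|h\|^2+\eta.$$
Fix $\varepsilon$ so that $Cj^3/A\le\frac12$. Then $\|h\|=\eta$.

*Step 3: atoms are small.* Integrate $h(z)/((z-s)\sin\pi z)$ around the rectangle. This shows that $h(s)=\eta$ for all real $s\in[N\theta_0/2,\,2N\theta_0]$. Now apply the two-constants theorem, with (6), in half-discs of radius $\tau_0$. For small $c_*$ we get
$$|u(s+i\tau)|\le e^{-cj}\qquad\text{for }|s/(N\theta_0)-1|\le c_*,\quad|\tau|\le\tau_1:=c\sqrt{jA}.$$

Let $v=\log\frac\theta{1-\theta}$ and $F=\operatorname{sinc}^2\big(\tau_1(v-v(x_s))/2\big)$, where $\operatorname{sinc}t=\sin t/t$. This is an average of the functions $e^{i\tau(v-v(x_s))}$ over $|\tau|\le\tau_1$. Since $|Z(s+i\tau)|\le Z(s)$ and $v'=1/\sigma$,
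$$\int F\pi_s\,d\mu\le\int F\pi_s|w|\,dx+e^{-cj}\le Cj^{-1/2}.$$

Within distance $cj^{-1/2}$ of $x_s$ we have $F\pi_s\ge c$. So this neighbourhood has $\mu$-mass $O(A^{-1/6})$. By Lemma 4(a), both $[0,H]$ and $\{|\theta/\theta_0-1|\le c_*/2\}$ have $\mu$-mass of order $\sqrt A$. The proposition follows. ∎

## 4. A sparse window near the endpoint

For the upper bound we first improve Lemma 4(d) slightly, at a single scale.

**Proposition 6.** *Every sequence of channels with $A\to\infty$ has a subsequence with the following property. For each $\delta>0$ there are arbitrarily large $d_0$ such that, for all sufficiently late terms,*
$$\#(X\cap[d_0,3d_0])\le\delta d_0^2.$$

*Proof.* Use the coordinate $\lambda=n\theta$. Pass to a subsequence along which each $g_k$ converges and $\nu$ converges vaguely. In this proof, $g,\nu,G,R$ denote the limits. With $\pi_k(\lambda)=e^{-\lambda}\lambda^k/k!$, we have
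$$G=G_0+R,\qquad G_0=\sum_kg_k\pi_k,\qquad R=-\lambda\int_\lambda^\infty e^{-t}t^{-2}dt.$$
The convergence to $G$ is locally uniform in $\operatorname{Re}\lambda>0$. Lemma 4, (4) and (5) give the following facts.

1. The sequence $g$ is bounded, and $|\nu|([0,\Lambda])\le C(1+\sqrt\Lambda)$.
2. The number $f_k=\int\pi_k\,d\nu$ has the sign of $g_k$, and $|f_k|\asymp|g_k|/\sqrt{k+1}$.
3. On $(C,\infty)$, we have $-G\,d\nu\ge\frac12G\lambda^{-1/2}d\lambda\ge0$.
4. We have $\lambda e^\lambda G''=\lambda\sum_k(\Delta^2g)_k\lambda^k/k!-1$. In particular $G\not\equiv0$.

By Hurwitz's theorem, it suffices to refute the following assumption: for some $\beta>0$ and all large $\Lambda$, the function $G$ has at least $\beta\Lambda$ zeros in $[\Lambda,10\Lambda]$, counted with multiplicity. Constants below may depend on $\beta$. Put $\varrho=\limsup|g_k|^{1/k}$.

*Step 1: $0<\varrho<1$.* The entire function in fact 4 has exponential type at most $\varrho$. By Rolle's theorem it has at least $\beta\Lambda-2$ zeros in $[0,10\Lambda]$. So $\varrho>0$.

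Fix a small $\xi>0$. Some interval of length $\xi\Lambda$ in $[\Lambda,10\Lambda]$, with centre $\lambda_0$, contains at least $\beta\xi\Lambda/10$ zeros. On the disc $|\lambda-\lambda_0|\le10\xi\Lambda$ we have
$$|G|\le Ce^{|\lambda|-\operatorname{Re}\lambda}\le Ce^{100\xi^2\Lambda}.$$
The Blaschke factor of each of these zeros has modulus at most $1/e$ on $|\lambda-\lambda_0|\le\xi\Lambda$. For small $\xi$, both $G$ and $G_0$ are therefore $O(e^{-c\Lambda})$ on this smaller disc.

Let $l$ be an integer with $|l-\lambda_0|\le\xi\Lambda/4$, and let $\tau\sim N(0,1/\Lambda)$. Then
$$\sum_ke^{-(k-l)^2/(2\Lambda)}g_k\pi_k(\lambda)=\mathbb E\Big[e^{-i\tau l+\lambda(e^{i\tau}-1)}G_0(\lambda e^{i\tau})\Big].$$
The expression inside the expectation is bounded. For $|\lambda-\lambda_0|\le\xi\Lambda/2$, splitting at $|\tau|=c$ shows that the right side is $O(e^{-c\Lambda})$. For other $\lambda$, Poisson tail bounds show that the left side is $O(e^{-c(\Lambda+\lambda)})$. Integrating against $\nu$ and using fact 2 gives $g_l=O(e^{-c\Lambda})$.

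Repeat this at scale $100\Lambda$ to obtain a second centre $\lambda_1$. Now $g_k$ is exponentially small within distance $c\Lambda$ of both centres. Poisson tail bounds and fact 3 give
$$0\ge\int_{[\lambda_0,\lambda_1]}G\,d\nu=\sum_{\lambda_0\le k\le\lambda_1}g_kf_k+O(e^{-c\Lambda}).$$
So $g_k=O(e^{-c\Lambda})$ on $[10\Lambda,100\Lambda]$ for all large $\Lambda$. Hence $\varrho<1$.

*Step 2: improved decay of $G_0$.* The function $F(z)=\int e^{-(1-z)\lambda}d\nu$ is holomorphic for $\operatorname{Re}z<1$. Its Taylor coefficients are $f_k$, so it extends to $|z|<1/\varrho$. For $\operatorname{Re}s<0$,
$$\int e^{s\lambda}G_0\,d\nu=\sum_kg_kF^{(k)}(s)/k!.$$
By Cauchy's estimates, the right side is holomorphic for $|s|<1/\varrho-\varrho$.

Thus the Laplace transform of the positive measure $-G\,d\nu$ on $(C,\infty)$ extends to $|s|<s_1:=\min(1,1/\varrho-\varrho)$. Landau's theorem says that such a transform is singular at its abscissa of convergence. So it converges for all real $s<s_1$. Since $s_1>1-\varrho^2$, fact 3 yields some $a\in(0,\varrho^2)$ with
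$$\int_0^\infty e^{(1-a)\lambda}|G_0|\,d\lambda<\infty.$$

*Step 3: contradiction.* Consider
$$B(\zeta)=\sum_kg_k\zeta^{-k-1}=\int_0^\infty e^{(1-\zeta)\lambda}G_0\,d\lambda.$$
The two formulas together define a holomorphic function outside the convex set $\{|\zeta|\le\varrho,\ \operatorname{Re}\zeta\le a\}$. Take a contour around this set on which $\operatorname{Re}\zeta<\varrho^2$. Hadamard's product formula gives, for small $t$,
$$\sum_kg_kf_kt^k=\frac1{2\pi i}\oint B(\zeta)F(t\zeta)\,d\zeta.$$
The right side is holomorphic near the segment $[0,\varrho^{-2}]$. The left side has nonnegative coefficients and radius of convergence $\varrho^{-2}$. By Pringsheim's theorem it is singular at $\varrho^{-2}$, a contradiction. ∎

## 5. Comparison inputs

We choose a small absolute $\varepsilon>0$, then a large $d_0$, and then let $A$ be large. The constants $c,C$ do not depend on these choices. Put
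$$M=\varepsilon^3d_0^2,\qquad\ell=(MH)^{1/3}/\varepsilon,\qquad\Omega=[3d_0,\ \min(H,L-3d_0)].$$
Fix any $x_0$ with $H^{2/3}\le x_0\le\min(H-\ell,L/2)$. Define
$$a(x)=-\frac12\Big[\tanh\frac{x-x_0}\ell+\tanh\frac{x-L+x_0}\ell\Big],\qquad\kappa(x)^3=M\int_0^xa,\qquad\Theta(x)=\int_0^x\kappa.$$
Thus $a$ is decreasing, and $\kappa^3\asymp M\min(d,x_0)$ is a smoothed trapezoid. The frequency $\kappa$ varies on the scale
$$\rho(x)=\min\{d(x),\ x_0,\ \ell+|d(x)-x_0|\}.$$

Where $d\ge d_0$, we have
$$c\varepsilon d_0\le\kappa\le C\varepsilon\rho,\qquad\frac M{\kappa^2}\le\frac{C\kappa}\rho,\qquad\frac{\kappa^3}n\le\frac{CM}\rho.\tag{9}$$
Moreover,
$$\kappa\ge c\,d^{2/9}\ \text{ when } d\ge d_0,\ x\le2H,\qquad\int_\Omega\frac\kappa{\rho^2}\,dx\le C\varepsilon.\tag{10}$$
In the integral, the three entries of the minimum defining $\rho$ contribute $O(\varepsilon)$, $O(M^{1/3}H^{-1/9})$ and $O(\varepsilon)$ respectively.

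On the disc $|z-x|\le\rho(x)/4$, the function $a$ is holomorphic and bounded. Hence, on a disc of radius $c_0\rho(x)$, the function $\kappa$ is holomorphic, lies within $1\%$ of $\kappa(x)$, and satisfies
$$\kappa'=\frac{Ma}{3\kappa^2},\qquad\kappa''=O\Big(\frac M{\kappa^2\rho}\Big).$$
We take $c_0$ small enough that Lemma 3(b) and (c) apply on this disc. By (9), errors of size $e^{-c\rho^2}$ are at most $e^{-3\kappa^2}$.

For a phase $\tau\in[0,2\pi)$, discretize the relaxed optimizer by
$$X_\tau=\{x\in[d_0,L-d_0]:\ \Theta(x)\equiv\tau \bmod 2\pi\},\qquad\mu_\tau=\sum_{x\in X_\tau}\frac{2\pi w(x)}{\kappa(x)}\,\delta_x.$$
This positive measure has mass $O(1)$ on unit intervals. Also put
$$F_k=\frac1{q_k}\int_{d_0}^{L-d_0}b_k\,w\,e^{i\Theta}dx=O(1),\qquad I=T^*F,\qquad\mathcal S=\{k:\ d(y_k)\ge2d_0,\ y_k\le2H\}.$$

**Lemma 7 (saddle point).** *Let $1\le\kappa\le C\varepsilon\rho$, let $s\in\{1,2\}$, and let $r=c_1\rho$ with $c_1$ small. Suppose $\Phi$ and $B$ are holomorphic on $|\zeta|\le2r$, with*
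$$|\Phi'(0)|\le C\kappa,\qquad|\Phi''(\zeta)+1/s|\le C(\kappa+|\zeta|)/\rho,\qquad|B-1|\le C\kappa/\rho.$$
*Then $\Phi$ has a unique critical point $\zeta_*$, and $\zeta_*=O(\kappa)$. For endpoints $\zeta_\pm$ within $r/10$ of $\pm r$,*
$$\int_{\zeta_-}^{\zeta_+}Be^\Phi\,d\zeta=\sqrt{2\pi s}\;e^{\Phi(\zeta_*)}\big(1+O(\kappa/\rho)\big).$$
*Also $\Phi(\zeta_*)=\Phi(\zeta_0)+O(|\Phi'(\zeta_0)|^2)$ for every $\zeta_0$ in the disc.*

*Proof.* The map $\zeta\mapsto\zeta+s\Phi'(\zeta)$ is a contraction of the disc. This gives $\zeta_*$ and $|\zeta_0-\zeta_*|\le C|\Phi'(\zeta_0)|$. Next,
$$\Phi(\zeta_*+t)=\Phi(\zeta_*)-\frac{t^2}{2s}+O\Big(\frac{|t|^2(\kappa+|t|)}\rho\Big).$$
Move the path to the horizontal line through $\zeta_*$ and integrate this expansion. The connecting segments have relative size $O(e^{-c\rho^2})$. ∎

In the next lemma, $\kappa$ and $\rho$ are evaluated at $y_k$ in statements about an index $k$.

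**Lemma 8.**

(a) *For $k\in\mathcal S$, we have $|F_k|=e^{-(1/2+O(\varepsilon))\kappa^2}$ and*
$$\log\frac{(T\mu_\tau)_k}{q_k}=2\operatorname{Re}(e^{-i\tau}F_k)+O(e^{-0.9\kappa^2}).$$

(b) *On $\Omega$ we have $I=|I|e^{i\Psi}$, where $|I|=e^{-(1+O(\varepsilon))\kappa^2}$ and*
$$\Psi'=\kappa-\tfrac23Ma'+O(M\kappa/\rho^2).$$

(c) *There is a real sequence $v$, independent of $\tau$, with $|v_k|\le1$ for all $k$ and $v_k=O(e^{-0.8\kappa^2})$ on $\mathcal S$, such that on $\Omega$*
$$T^*v=2|I|-e^{-2\kappa^2}+O(e^{-3\kappa^2}).$$

*Proof.* (a) Put $y=y_k$. By (1), inputs at distance more than $r/2$ from $y$ contribute $O(e^{-c\rho^2})$ to every integral considered here. The function $E=\log(b_k(y)/b_k)$ has $E'=(n\theta-k)/\sigma$. So $E(y)=E'(y)=0$ and $E''(y+\zeta)=1+O(|\zeta|/\rho)$.

Apply Lemma 7 with $\Phi(\zeta)=i\Theta(y+\zeta)-E(y+\zeta)$, $s=1$ and $\zeta_0=i\kappa$. Since $b_k(y)\asymp q_k$, this gives the size of $F_k$.

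Let $h=b_kw/q_k$ and $Q=e^{i(\Theta-\tau)}$. Choose real points $x_\pm$ near $y\pm r$ at which $Q=-1$. Let $\gamma$ run from $x_-$ up to height $\kappa$, across, and down to $x_+$. The residue theorem for $\gamma$ and its mirror image gives
$$\frac1{q_k}\int_{x_-}^{x_+}b_k\,d\mu_\tau=\operatorname{Re}\int_\gamma h\,\Big(1+2Q+\frac{2Q^2}{1-Q}\Big)\,dz.$$

The first two terms contribute $1+2\operatorname{Re}(e^{-i\tau}F_k)+O(e^{-c\rho^2})$. At $z=y+\xi+it$ on $\gamma$,
$$|h|\le Ce^{-0.4\xi^2+0.6t^2},\qquad|Q|\le e^{-0.9\kappa t},\qquad|1-Q|\ge c.$$
The last term therefore contributes $O(e^{-\kappa^2})$. Taking logarithms proves (a).

(b) Let $d(x)\ge2d_0$ and $|z-x|\le c_2\rho(x)$, where $c_2=c_1/10$. We have
$$I(z)=\int_{d_0}^{L-d_0}\Pi(z,x')\,w(x')\,e^{i\Theta(x')}\,dx'.$$
By (2) and the Gaussian bound on $\Pi$, the range $|x'-x|>r$ contributes $O(e^{-c\rho^2})$. On the remaining range, use Lemma 3(c) and Lemma 7 with
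$$\Phi(\zeta)=i\Theta(z+\zeta)+2n\log\cos\frac\zeta{2\sqrt n},\qquad s=2,\qquad\zeta_0=2i\kappa(z).$$

Taylor's formula and (9) give $\Phi'(\zeta_0)=O(M/\kappa)$ and
$$\Phi(\zeta_0)=i\Theta(z)-\kappa(z)^2-2i\kappa(z)^2\kappa'(z)+O(M\kappa/\rho).$$
Also $M^2/\kappa^2=O(M\kappa/\rho)$. The main term has modulus at least $e^{-C\kappa\rho}$, so it dominates the discarded range. Hence
$$I(z)=2\sqrt\pi\,\gamma_n\exp\Big(i\Theta(z)-\kappa(z)^2-\tfrac23iMa(z)+\mathcal E(z)\Big),\tag{11}$$
where $\mathcal E$ is holomorphic and $O(M\kappa/\rho)$ on the disc. Cauchy's estimate for $\mathcal E'(x)$ proves (b).

(c) By (11), the real function $\beta=2|I|-e^{-2\kappa^2}$ extends holomorphically to each of these discs. On the disc about $x$ it satisfies $|\beta|\le e^{-0.9\kappa(x)^2}$.

Let $Z_1$ have density $V$ on $[-L,L]$. Let $Z_2$ be independent, with density on $\mathbb R$ proportional to $\cosh^{-2n-2}(y/(2\sqrt n))$. The beta integrals of Cauchy and Euler give, for small $t$,
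$$\mathbb Ee^{itZ_1/\sqrt n}=\frac{n!^2}{\Gamma(n+1+t)\Gamma(n+1-t)}=\frac1{\mathbb Ee^{-tZ_2/\sqrt n}}.$$
Consequently $\mathbb E\,p(x+Z_1+iZ_2)=p(x)$ for every polynomial $p$.

Put $c_3=c_2/100$. Where $d(x)\ge2d_0$, define the real function
$$f(x)=\mathbb E\big[\beta(x+iZ_2)\,\mathbf 1\{|Z_2|\le c_3\rho(x)\}\big],$$
and set $f=0$ elsewhere. Let $v_k=J_k^{-1}\int b_kf\,dx$. The bounds on $v_k$ follow from (1). By (3), $T^*v(x)=\mathbb Ef(x+Z_1)$, with $f$ extended evenly and $2L$-periodically.

Fix $x\in\Omega$, and let $p$ be the Taylor polynomial of $\beta$ at $x$ of degree $\lceil\kappa^2\rceil$. On the event $|Z_1|,|Z_2|\le c_3\rho/2$, the integrand defining $T^*v(x)$ is $\beta(x+Z_1+iZ_2)$. This differs from $p(x+Z_1+iZ_2)$ by $O(100^{-\kappa^2})$.

Off this event, both expectations are $O(e^{-c\rho^2})$. Indeed, $|p(x+\zeta)|\le e^{C\kappa^2(1+|\zeta|/\rho)}$ and $\kappa\le C\varepsilon\rho$, while both densities are at most $Ce^{-c\rho|y|}$ for $|y|\ge c_3\rho/2$. Thus $T^*v(x)=\beta(x)+O(e^{-3\kappa^2})$. ∎

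## 6. The upper bound

Write $S(\cdot)$ for the number of sign changes, ignoring zeros. The kernel $b_k(x)$ is totally positive, so it diminishes sign changes [13]. Precisely, $S(T\alpha)\le S(\alpha)$ for every finitely supported signed measure $\alpha$, and $S(T^*s)\le S(s)$ for every real sequence $s$.

Suppose the upper bound in Theorem 1 fails. Then $\#X/A^{2/3}\to\infty$ along some sequence, and Lemma 4(d) forces $A\to\infty$. Pass to the subsequence in Proposition 6, and choose $d_0$ from that proposition with $\delta=\varepsilon^3/100$. Eventually,
$$\#(X\cap[d_0,3d_0])\le M/100.\tag{12}$$

**Proposition 9.** *For every $x_0$ as in Section 5, the window $W=[x_0-\ell,x_0+\ell]$ contains a point where $G>e^{-2\kappa^2}$.*

*Proof.* Suppose not. Let $\hat X$ consist of $X\cap\Omega$, the endpoints of $\Omega$, and an equally spaced grid of mesh about $1/H$ in $W$ that includes the endpoints of $W$. Call the components $J$ of $\Omega\setminus\hat X$ *gaps*, and write $\Delta_J$ for the increment of a function across $J$.

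Choose $\tau$ uniformly in $[0,2\pi)$. Define
$$s_k=g_k-2\operatorname{Re}(e^{-i\tau}F_k)-v_k\quad(k\in\mathcal S),\qquad s_k=0\quad(k\notin\mathcal S).$$
We bound $\mathbb E\,S(s)$ from both sides.

*From the input side.* Almost surely $X_\tau$ avoids $X\cup\hat X$. Then $S(\mu-\mu_\tau)$ is at most twice the number of components of $[d_0,L-d_0]\setminus(X\cup\hat X)$ that meet $X_\tau$. A gap $J$ meets $X_\tau$ with probability $\min(1,\Delta_J\Theta/(2\pi))$. At most $M/50+2$ components lie outside $\Omega$. This follows from (12), using symmetry if $H=L$, and the absence of points of $X$ beyond $H$ otherwise.

For $k\in\mathcal S$, Lemma 8(a) and (c) show that $s_k$ has the sign of $(T\mu-T\mu_\tau)_k$ unless $|s_k|\le Ce^{-0.8\kappa^2}$. As a function of $\tau$, $s_k$ is a constant plus a sinusoid of amplitude $2|F_k|$. So this exception has probability at most
$$C\big(e^{-0.8\kappa^2}/|F_k|\big)^{1/2}\le Ce^{-0.1\kappa^2}.$$
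By (10), these probabilities sum to at most $1$ when $d_0$ is large. Each exception adds at most two sign changes. Therefore
$$\mathbb E\,S(s)\le\frac1\pi\sum_J\min(2\pi,\Delta_J\Theta)+\frac M{25}+6.\tag{13}$$

*From the optimality conditions.* For $x\in\Omega$ and $k\notin\mathcal S$, we have $|y_k-x|\ge d(x)/3$. The omitted indices and $R$ thus contribute only $O(e^{-cd^2})$. By Lemma 8, on $\Omega$,
$$T^*s=G-2|I|\big(1+\cos(\Psi-\tau)\big)+e^{-2\kappa^2}+O(e^{-3\kappa^2}).$$
Since $G\ge0$, this is positive wherever $\Psi\equiv\tau+\pi\pmod{2\pi}$. A gap $J$ contains such a point with probability at least $\min(1,\Delta_J\Psi/(2\pi))$.

At each point of $\hat X$ interior to $\Omega$, we have $G\le e^{-2\kappa^2}$. So $T^*s$ is negative there, except with probability at most
$$C\big(e^{-2\kappa^2}/|I|\big)^{1/2}\le Ce^{-0.4\kappa^2}.$$
These probabilities also sum to at most $1$. For points of $X$, use Lemma 4(d) and (10), with symmetry if $H=L$. For the $O(H^2)$ grid points, use $\kappa\ge cH^{2/9}$.

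If $m$ gaps contain a positive point and there are $m'$ exceptions, then $S(T^*s)\ge2(m-1-m')$. Hence
$$\mathbb E\,S(s)\ge\frac1\pi\sum_J\min(2\pi,\Delta_J\Psi)-4.\tag{14}$$

*Comparison.* Let $\Psi_0=\Theta-\frac23Ma$. By Lemma 8(b) and (10), $\Psi-\Psi_0$ has total variation at most $C\varepsilon M$ on $\Omega$. Since $a$ decreases, $\Delta_J\Psi_0\ge\Delta_J\Theta$ for every gap. For gaps in $W$, the fine mesh gives $\Delta_J\Psi_0\le2\pi$. Across $W$, the function $a$ drops by at least $\tanh1$. Consequently
$$\sum_J\big[\min(2\pi,\Delta_J\Psi)-\min(2\pi,\Delta_J\Theta)\big]\ge\tfrac23M\tanh1-C\varepsilon M\ge\frac M4.$$
By (13) and (14), the left side is at most $\pi(M/25+10)$. This is impossible when $d_0$, and hence $M$, is large. ∎

**Proof of Theorem 1.** Section 3 proved the lower bound. For the upper bound, Proposition 9 and $\kappa\le C\varepsilon\ell$ give a point in each window $W$ where $G\ge e^{-\ell^2}$. On the disc of radius $4\ell$ about this point, Lemma 4(c) gives $|G|\le e^{C\ell^2}$. By Jensen's formula, $\#(X\cap W)\le C\ell^2$.

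The interval $[H^{2/3},\min(H,L/2)]$ is covered by $O(H/\ell)$ windows. By Lemma 4(d), the interval $[0,H^{2/3}]$ contains $O(H^{4/3})$ points of $X$. Using symmetry if $H=L$, we conclude that
$$\#X\le CH\ell+CH^{4/3}\le C\,d_0^{2/3}A^{2/3}.$$
Since $d_0$ is fixed along the subsequence, this contradicts $\#X/A^{2/3}\to\infty$. ∎

**Proof of Corollary 2.** Part (a) follows from Theorem 1 and the classical estimate $\mathcal C_n=\frac12\log n+O(1)$; see [4].

For (b), fix $A\ge A_0$ and let $n\to\infty$. The probabilities of $\mathrm{Bin}(n,\lambda/n)$ converge to the Poisson probabilities uniformly on $[0,A]$, and they are bounded by $A^k/k!$. So mutual information converges uniformly over input laws. Every weak limit of optimal laws of $n\theta$ is therefore optimal for the Poisson channel.

The Poisson optimizer is unique, because its output is unique and Poisson mixtures are identifiable. The upper bound on support size passes to weak limits. So do the two probability bounds in Proposition 5, which give the lower bound. ∎

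**What remains open.** The upper constant is not effective, because Proposition 6 uses compactness. Substituting the Fisher length $\pi\sqrt n$ into the Gaussian formula of [7, 8] suggests $K_n\sim\frac38(3\pi^2/4)^{1/3}n^{2/3}$. That leading constant is not proved here.
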